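\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ra}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[Stability versus Hyperlinearity for Hyperbolic Groups]{Flexible Hilbert-Schmidt Stability versus Hyperlinearity for Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a single cocompact lattice in $F_4^{-20}$ is flexibly HS-stable, or just weakly ucp-stable, then some infinite Gromov hyperbolic group has no nontrivial hyperlinear quotient. More generally, a non-hyperlinear hyperbolic group exists if and only if some infinite, unitarily superrigid hyperbolic group with property (T) is weakly ucp-stable. Unconditionally, we prove that a finitely presented group without nontrivial sofic quotients has no nontrivial Hilbert-Schmidt approximations by finite subgroups of unitary groups. In particular, there is a nontrivial torsion-free hyperbolic group with no such approximations.
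\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Non-sofic groups \cite{OAI1} and non-hyperlinear groups \cite{ALT} are now known to exist. Among Gromov hyperbolic groups, OpenAI \cite{OAI2} found one that is not residually finite, and Sandhu and Thom \cite{ST} built on this to find one that is not sofic. Whether all hyperbolic groups are hyperlinear is open. The argument of \cite{ST} reduces permutation matrices modulo a prime, which makes no sense for general unitaries.

This paper does not settle the question. It reduces it to the stability of one arithmetic lattice, and it rules out unconditionally a large class of approximations.

Write $\tau$ for the normalized trace on $M_d(\mathbb C)$, and put $\|x\|_2=\tau(x^*x)^{1/2}$. An \emph{asymptotic homomorphism} of a countable group $\Gamma$ is a sequence of maps $\varphi_n:\Gamma\to U(d_n)$ with $\|\varphi_n(g)\varphi_n(h)-\varphi_n(gh)\|_2\to0$ for all $g,h$. We call it \emph{trivial} if $\|\varphi_n(g)-1\|_2\to0$ for all $g$. It is a \emph{hyperlinear approximation} if $\liminf_n\|\varphi_n(g)-1\|_2\ge\sqrt2$ for all $g\ne1$, and $\Gamma$ is \emph{hyperlinear} if it has one.

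\begin{defin}[cf.\ Dogon \cite{Do}]\label{def:ucp}
An asymptotic homomorphism $\varphi_n:\Gamma\to U(d_n)$ is \textbf{liftable} if there are unitary representations $\pi_n$ of $\Gamma$ on Hilbert spaces $\mathcal H_n\supset\mathbb C^{d_n}$ such that
$$\|\varphi_n(g)-P_n\pi_n(g)P_n\|_2\to0\quad\text{for all }g\in\Gamma,$$
where $P_n$ is the projection onto $\mathbb C^{d_n}$. The group $\Gamma$ is \textbf{weakly ucp-stable} if all its hyperlinear approximations are liftable.
\end{defin}

Flexible HS-stability, due to Becker and Lubotzky \cite{BL}, is stronger. It asks that every asymptotic homomorphism be liftable with $\dim\mathcal H_n/d_n\to1$. HS-stability asks for $\dim\mathcal H_n=d_n$.

Bowen and Burton \cite{BB} discovered that stability of a lattice can force another group to be non-sofic. Dogon \cite{Do} proved a Hilbert-Schmidt counterpart: if a property (T) group is weakly ucp-stable, then suitable central extensions of it by $\mathbb Z$ are not hyperlinear. That theorem needs a nonzero class in $H^2(\Gamma,\mathbb R)$. We replace this hypothesis by the following weak form of superrigidity (cf.\ \cite{BaL}).

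\begin{defin}
A group $\Gamma$ is \textbf{unitarily superrigid} if the compact Lie groups $\overline{\pi(\Gamma)}$ have bounded dimension, as $\pi$ ranges over the finite dimensional unitary representations of $\Gamma$.
\end{defin}

Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a residually finite, unitarily superrigid group with property (T) that has a non-elementary hyperbolic quotient. Then there is an epimorphism $q:\Gamma\to H$ onto a non-elementary hyperbolic group such that:
\begin{enumerate}
\item If $\varphi_n$ is an asymptotic homomorphism of $H$ and $\varphi_n\circ q$ is liftable, then $\varphi_n$ is trivial.
\item If $\Gamma$ is weakly ucp-stable, then $H$ has no nontrivial hyperlinear quotient.
\end{enumerate}
\end{thm}

For the proof, we use \cite{ST} and small cancellation to choose $H$ without nontrivial sofic quotients. By property (T), a liftable approximation of $H$ yields finite dimensional representations of $\Gamma$ in which the relators of $H$ are close to the identity. Superrigidity reduces us to representations whose image is finite modulo scalars. The main step is to show that a finite linear group can approximately satisfy the relators of $H$ only if some permutation group does.

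\subsection*{\textbf{Lattices in rank one Lie groups.}}
The case that motivates Theorem \ref{thm:main} is the following.

\begin{cor}\label{cor:lattice}
Let $\Gamma$ be a cocompact lattice in $F_4^{-20}$ or in $\Sp(n,1)$, $n\ge2$. If $\Gamma$ is weakly ucp-stable, then some infinite hyperbolic quotient of $\Gamma$ has no nontrivial hyperlinear quotient.
\end{cor}

When $H^2(\Gamma,\mathbb R)\neq0$, one already gets a non-hyperlinear hyperbolic group from \cite{Do}, by reducing the central extension modulo a large integer. Cocompact lattices in $F_4^{-20}$, however, have vanishing second cohomology with all unitary coefficients (see \cite{BS}). So the central extension argument does not apply to them. The same vanishing makes them stable in the Frobenius norm \cite{DGLT}, and hence natural candidates for flexible HS-stability. For comparison, Thom \cite{Th} has proved flexible stability in permutations for $\mathrm{SL}_d(\mathbb Z)$, $d\ge6$, and for $\Sp_{2g}(\mathbb Z)$, $g\ge5$.

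Hyperbolic quotients of superrigid lattices were used earlier by Bass and Lubotzky \cite{BaL}, and by M.~Kapovich \cite{Ka} to produce non-linear hyperbolic groups. See \cite{FF} for the interplay of quotients and Frobenius stability.

\subsection*{\textbf{An equivalent form of the problem.}}
Nothing is lost by approaching the question through stability.

\begin{cor}\label{cor:equiv}
The following are equivalent:
\begin{enumerate}
\item Some hyperbolic group is not hyperlinear.
\item Some infinite, unitarily superrigid hyperbolic group with property (T) is HS-stable.
\item Some infinite, unitarily superrigid hyperbolic group with property (T) is weakly ucp-stable.
\end{enumerate}
\end{cor}

\subsection*{\textbf{Approximation by finite unitary groups.}}
The next result has no stability or rigidity hypothesis. Let $\mathbb F_S$ be the free group on $S$.

\begin{thm}\label{thm:finite}
Let $H=\langle S\mid R\rangle$ be a finitely presented group with no nontrivial sofic quotient. There is $C>0$ such that for every $d$ and every homomorphism $\rho:\mathbb F_S\to U(d)$ with finite image,
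\begin{equation}\label{eq:gap}
\sum_{s\in S}\|\rho(s)-1\|_2^2\le C\sum_{r\in R}\|\rho(r)-1\|_2^2.
\end{equation}
\end{thm}

Thus every homomorphism from such a group to a metric ultraproduct of finite subgroups of unitary groups, with the normalized Hilbert-Schmidt metrics, is trivial. By \cite{ST}, this applies to a nontrivial torsion-free hyperbolic group. It extends the theorem of Sandhu and Thom from groups of permutation matrices to all finite linear groups. Our proofs of Theorems \ref{thm:main} and \ref{thm:finite} use the classification of finite simple groups.

\paragraph{\textbf{Outline}}
Section \ref{sec:prelim} collects facts on hyperbolic groups and on characters. Section \ref{sec:main} deduces Theorem \ref{thm:main} from a version of \eqref{eq:gap}, and Section \ref{sec:cor} proves the two corollaries. Both versions of \eqref{eq:gap} are proved in Section \ref{sec:compact}.

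\section{Preliminaries}\label{sec:prelim}

\subsection{Approximable quotients and hyperbolic groups}

We use the following standard facts (see \cite{Pe}). A countable group is sofic if and only if it embeds in a metric ultraproduct of finite symmetric groups. It is hyperlinear if and only if it embeds in a metric ultraproduct of the groups $(U(d),\|\cdot\|_2)$. Hence a countable group has no nontrivial hyperlinear quotient exactly when all its asymptotic homomorphisms are trivial. Residually hyperlinear groups are hyperlinear. Finitely generated linear groups are residually finite by Malcev's theorem, so they are sofic and hyperlinear.

\begin{thm}[Corollary B in Sandhu and Thom \cite{ST}]\label{thm:ST}
There is a nontrivial torsion-free hyperbolic group with no nontrivial sofic quotient.
\end{thm}

This group is non-elementary, since $\mathbb Z$ is sofic.

\begin{thm}[Olshanskii \cite{Ol}; see also \cite{AMO}, \cite{Os}]\label{thm:Ol}
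\leavevmode
\begin{enumerate}
\item Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient.
\item Let $G$ be a non-elementary hyperbolic group with no nontrivial finite normal subgroup, and let $1\ne N\trianglelefteq G$. Then $G$ has a non-elementary hyperbolic quotient onto which $N$ surjects.
\end{enumerate}
\end{thm}

The absence of sofic quotients will be used in the following form.

\begin{lem}\label{lem:perm}
Let $H=\langle S\mid R\rangle$ be finitely presented, with no nontrivial sofic quotient. There is $0<\alpha<1$ such that in every transitive action of $\mathbb F_S$ on a finite set $\Omega$ with $|\Omega|\ge2$, some $r\in R$ moves more than $\alpha|\Omega|$ points.
\end{lem}

\begin{proof}
Otherwise there are such actions on sets $\Omega_n$ in which the proportion of points moved by each relator tends to $0$. They define a homomorphism from $H$ to a metric ultraproduct of the groups $\mathrm{Sym}(\Omega_n)$. No point of $\Omega_n$ is fixed by all of $S$, so some generator moves at least $|\Omega_n|/|S|$ points. The homomorphism is therefore nontrivial, and its image is sofic. This is a contradiction.
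\end{proof}

\subsection{A projective length function}

Let $\mathbb T$ be the group of scalar unitaries, and write $[u,v]=uvu^{-1}v^{-1}$. For $u\in U(d)$ put
$$\ell(u)=\min_{z\in\mathbb T}\|u-z\|_2=(2-2|\tau(u)|)^{1/2}.$$
The function $\ell$ is subadditive. It is invariant under conjugation, inversion and multiplication by scalars. Since $[u,v]=[zu,v]$ for $z\in\mathbb T$, we have
\begin{equation}\label{eq:comm}
\ell([u,v])\le\|[u,v]-1\|_2\le2\ell(u).
\end{equation}

A subgroup of $U(d)$ is \emph{isotypic} if $\mathbb C^d$ is a multiple of a single irreducible representation of it. An isotypic abelian subgroup consists of scalars.

\begin{lem}\label{lem:far}
A compact, isotypic, non-abelian subgroup $L\le U(d)$ contains an element $y$ with $|\tau(y)|\le1/2$, that is, with $\ell(y)\ge1$.
\end{lem}

\begin{proof}
The irreducible constituent has dimension $e\ge2$. By Schur orthogonality, $\int_L|\tau(y)|^2\,dy=e^{-2}\le1/4$.
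\end{proof}

\subsection{Characters of quasisimple groups}

A finite group $L$ is \emph{quasisimple} if it is perfect and $L/Z(L)$ is simple.

\begin{thm}[Gluck \cite{Gl1}, \cite{Gl2}]\label{thm:Gluck}
There is $c<1$ with the following property. If $L$ is quasisimple with $L/Z(L)$ of Lie type, $\chi$ is a nontrivial irreducible character of $L$, and $x\in L\setminus Z(L)$, then $|\chi(x)|\le c\,\chi(1)$.
\end{thm}

\begin{thm}[Theorem 1.1 in Liebeck and Shalev \cite{LS}]\label{thm:LS}
There is $A>0$ with the following property. If $T$ is a finite non-abelian simple group and $\mathcal C$ is a nontrivial conjugacy class of $T$, then $\mathcal C^N=T$ for all $N\ge A\log|T|/\log|\mathcal C|$.
\end{thm}

\begin{lem}\label{lem:qs}
There are constants $c_0>0$, and $c(\beta)>0$ for $0<\beta\le1$, such that the following holds for every isotypic quasisimple subgroup $L\le U(d)$ and every $x\in L\setminus Z(L)$.
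\begin{enumerate}
\item If $L/Z(L)$ is not an alternating group of degree at least $12$, then $\ell(x)\ge c_0$.
\item If $L/Z(L)=A_m$ with $m\ge12$, and the image of $x$ moves at least $\beta m$ points, then $\ell(x)\ge c(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of $\tau$ to $L$ is the normalized character of a faithful irreducible representation.

(1) Groups of Lie type are covered by Theorem \ref{thm:Gluck}. By the classification, only finitely many groups $L$ remain, and each has finitely many irreducible characters. In each of these cases $x$ is not scalar, so $\ell(x)>0$.

(2) Let $\bar x\in A_m$ be the image of $x$, and put $k=\lceil\beta m/3\rceil$. A cycle of length $l\ge2$ contains $\lfloor l/2\rfloor\ge l/3$ disjoint pairs of consecutive points. So there are $a_1,\dots,a_k$ for which the $2k$ points $a_i,\bar xa_i$ are distinct.

We have $2k\le m-2$, and $A_m$ is $(m-2)$-transitive. Hence conjugates of $\bar x$ send $(a_1,\dots,a_k)$ to every $k$-tuple of distinct points outside $\{a_1,\dots,a_k\}$. The class $\mathcal C$ of $\bar x$ therefore has at least $(m-2k+1)^k\ge(m/4)^k$ elements, and
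$$\frac{\log|A_m|}{\log|\mathcal C|}\le\frac3\beta\cdot\frac{\log m}{\log(m/4)}\le\frac7\beta.$$
Put $N=\lceil7A/\beta\rceil$. By Theorem \ref{thm:LS}, each element of $L$ is a product of $N$ conjugates of $x$ and a central element. Central elements are scalar, so Lemma \ref{lem:far} gives $\ell(x)\ge1/N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The core of the argument is the following companion to Theorem \ref{thm:finite}. It is proved in Section \ref{sec:compact}.

\begin{prop}\label{prop:gap}
Let $\Gamma$ be a unitarily superrigid group with property (T), generated by a finite set $S$. Let $H=\langle S\mid R\rangle$ be a finitely presented quotient of $\Gamma$ with no nontrivial sofic quotient. There is $C>0$ such that \eqref{eq:gap} holds for every $d$ and every homomorphism $\rho:\mathbb F_S\to U(d)$ that factors through $\Gamma$.
\end{prop}

An approximation of a proper quotient of $\Gamma$ is not a hyperlinear approximation of $\Gamma$. We first check that weak ucp-stability applies to it nonetheless.

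\begin{lem}\label{lem:all}
If a countable group $\Gamma$ is residually finite and weakly ucp-stable, then every asymptotic homomorphism $\varphi_n:\Gamma\to U(d_n)$ is liftable.
\end{lem}

\begin{proof}
Choose regular representations $\lambda_n:\Gamma\to U(m_n)$ of finite quotients such that for each $g\neq1$, $\tau(\lambda_n(g))=0$ for all large $n$. Then $\varphi_n\otimes\lambda_n$ is a hyperlinear approximation. So there are representations $\pi_n$ on $\mathcal H_n\supset\mathbb C^{d_n}\otimes\mathbb C^{m_n}$ whose compressions $\theta_n(g)$ satisfy
$$\|\theta_n(g)-\varphi_n(g)\otimes\lambda_n(g)\|_2\to0\quad\text{for all }g\in\Gamma.$$
Let $\omega_n=m_n^{-1/2}\sum_ie_i\otimes e_i$. Embed $\mathbb C^{d_n}$ isometrically in $\mathcal H_n\otimes\mathbb C^{m_n}$ by $\xi\mapsto\xi\otimes\omega_n$. The compression of $\pi_n\otimes\overline{\lambda_n}$ to this subspace is
$$\psi_n(g)=(\mathrm{id}\otimes\tau)\big(\theta_n(g)(1\otimes\lambda_n(g)^*)\big).$$
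The map $\mathrm{id}\otimes\tau$ is contractive for $\|\cdot\|_2$. Therefore
$$\|\psi_n(g)-\varphi_n(g)\|_2\le\|\theta_n(g)-\varphi_n(g)\otimes\lambda_n(g)\|_2\to0,$$
as required.
\end{proof}

The next lemma is essentially Kirchberg's \cite{Ki}. We include the short proof.

\begin{lem}\label{lem:round}
Let $\Gamma$ have property (T), and let $\varphi_n:\Gamma\to U(d_n)$ be a liftable asymptotic homomorphism. Then there are finite dimensional unitary representations $\sigma_n$ of $\Gamma$ with $\tau(\sigma_n(g))-\tau(\varphi_n(g))\to0$ for all $g\in\Gamma$.
\end{lem}

\begin{proof}
Take $\pi_n$ and $P_n$ as in Definition \ref{def:ucp}. Let $\|\cdot\|_F$ be the unnormalized Hilbert-Schmidt norm. Since $\varphi_n(g)$ is unitary,
$$\|\pi_n(g)P_n\pi_n(g)^*-P_n\|_F^2=2d_n\big(1-\|P_n\pi_n(g)P_n\|_2^2\big)=o(d_n).$$
Apply property (T) to the conjugation action on Hilbert-Schmidt operators. We get self-adjoint operators $T_n$ that commute with $\pi_n(\Gamma)$ and satisfy $\|T_n-P_n\|_F=o(\sqrt{d_n})$.

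Let $Q_n=1_{[1/2,\infty)}(T_n)$, an invariant projection of finite rank. For any finite rank projection $E$ we have
$$\|T_n-E\|_F^2=\|T_n\|_F^2+\Tr(E(1-2T_n)),$$
and this is smallest at $E=Q_n$. Hence $\|P_n-Q_n\|_F\le2\|P_n-T_n\|_F=o(\sqrt{d_n})$.

Write $P_n-Q_n=P_n(P_n-Q_n)+(P_n-Q_n)Q_n$. By Cauchy-Schwarz, this operator has trace norm $o(d_n)$. Thus
$$\Tr(\pi_n(g)Q_n)=d_n\tau(\varphi_n(g))+o(d_n)\quad\text{and}\quad\Tr(Q_n)=d_n+o(d_n).$$
For large $n$, take $\sigma_n$ to be the restriction of $\pi_n$ to the range of $Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Ol}(1), $\Gamma$ and the group of Theorem \ref{thm:ST} have a common non-elementary hyperbolic quotient $H$. This group has no nontrivial sofic quotient. Let $q:\Gamma\to H$ be the quotient map, and fix a finite generating set $S$ of $\Gamma$. Since hyperbolic groups are finitely presented, we can write $H=\langle S\mid R\rangle$ with $R$ finite.

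(1) Suppose that $\varphi_n\circ q$ is liftable, and let $\sigma_n$ be given by Lemma \ref{lem:round}. For $r\in R$ we have $q(r)=1$, and $\tau(\varphi_n(1))\to1$. Therefore
$$\|\sigma_n(r)-1\|_2^2=2-2\Ra\tau(\sigma_n(r))\to0.$$
By Proposition \ref{prop:gap}, $\tau(\sigma_n(s))\to1$ for all $s\in S$. So $\|\varphi_n(q(s))-1\|_2\to0$. As $q(S)$ generates $H$, the asymptotic homomorphism $\varphi_n$ is trivial.

(2) By Lemma \ref{lem:all} and (1), every asymptotic homomorphism of $H$ is trivial.
\end{proof}

\section{Results for lattices and hyperbolic groups with property (T)}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
The group $\Gamma$ is non-elementary hyperbolic. It is residually finite because it is linear, and it has property (T) by Kostant's theorem (see \cite{BDV}).

The superrigidity theorems of Corlette \cite{Co} and Gromov and Schoen \cite{GS} imply that the Zariski closures of the images of the finite dimensional complex representations of $\Gamma$ have bounded dimension (see \cite{BaL}). So $\Gamma$ is unitarily superrigid, and Theorem \ref{thm:main} applies.
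\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Clearly (2) implies (3).

Let $\Gamma$ be as in (3). If $\Gamma$ is not hyperlinear, then (1) holds. Otherwise we use the result of \cite{Do} that a hyperlinear, weakly ucp-stable group with property (T) is residually finite. An infinite hyperbolic group with property (T) is non-elementary. So Theorem \ref{thm:main} gives (1).

For the remaining implication we argue as Kapovich and Wise \cite{KW} do for residual finiteness. Let $G$ be a non-hyperlinear hyperbolic group. It is not residually hyperlinear, so some $g\ne1$ is killed by every homomorphism from $G$ to a hyperlinear group.

Apply Theorem \ref{thm:Ol}(2) to $G*\mathbb Z$ and the normal closure of $g$. We get a non-elementary hyperbolic group $H_1$ that is normally generated by the image of $g$. Hence $H_1$ has no nontrivial hyperlinear quotient.

Let $H$ be a common non-elementary hyperbolic quotient of $H_1$ and a cocompact lattice in $\Sp(2,1)$. Then $H$ has property (T), and all its asymptotic homomorphisms are trivial. In particular it is HS-stable. Its finite dimensional unitary representations are trivial too, so it is unitarily superrigid.
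\end{proof}

\section{Approximate relations in compact linear groups}\label{sec:compact}

Throughout this section $H=\langle S\mid R\rangle$ is finitely presented and has no nontrivial sofic quotient. We fix $\alpha$ as in Lemma \ref{lem:perm}. The aim is to show that the irreducible representations in question are one-dimensional as soon as the relators are close to scalars.

\begin{lem}\label{lem:prim}
Let $\rho:\mathbb F_S\to U(d)$ be irreducible, with $\ell(\rho(r))^2\le2\alpha$ for all $r\in R$. Then every subgroup of $U(d)$ normalized by $\rho(\mathbb F_S)$ is isotypic.
\end{lem}

\begin{proof}
The isotypic components of such a subgroup are pairwise orthogonal. They are permuted by $\mathbb F_S$, and the action is transitive by irreducibility. In particular they have equal dimensions. If $r$ moves a proportion $t$ of them, then $|\tau(\rho(r))|\le1-t$. So $t\le\ell(\rho(r))^2/2\le\alpha$. By Lemma \ref{lem:perm}, there is only one component.
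\end{proof}

\begin{prop}\label{prop:finite}
There is $\delta>0$ with the following property. Let $\rho:\mathbb F_S\to U(d)$ be irreducible, with image finite modulo scalars. If $\ell(\rho(r))<\delta$ for all $r\in R$, then $d=1$.
\end{prop}

\begin{proof}
With the constants of Lemma \ref{lem:qs}, choose $\delta$ so that
$$\delta^2\le2\alpha\quad\text{and}\quad2\delta<\min\{1,\,c_0,\,c(\alpha/2)\}.$$
Multiplying the matrices $\rho(s)$ by scalars does not affect the hypotheses. So we may assume that they have determinant $1$. Then $K=\rho(\mathbb F_S)$ is finite, and its center $Z$ consists of scalars.

We call the elements $\rho(r)$, $r\in R$, the \emph{relators} of $K$. By \eqref{eq:comm}, each relator $g$ satisfies
\begin{equation}\label{eq:small}
\ell([g,x])\le\|[g,x]-1\|_2<2\delta\quad\text{for all }x\in K.
\end{equation}
Since $H$ has no nontrivial finite quotient, we also have:
\begin{itemize}
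\item[$(*)$] If $K$ acts on a finite set and all relators act trivially, then $K$ acts trivially.
\end{itemize}

Suppose that $d\ge2$. Then $K\ne Z$, so we can choose a minimal nontrivial normal subgroup $M/Z$ of $K/Z$.

\smallskip
\emph{Case 1: $M/Z$ is abelian.} The center of $M$ is an abelian normal subgroup of $K$. By Lemma \ref{lem:prim} it consists of scalars, so it equals $Z$. Hence for each $x\in M\setminus Z$ there is $y\in M$ with $yxy^{-1}=zx$ for a scalar $z\ne1$. This forces $\tau(x)=0$ and $\ell(x)=\sqrt2$.

Let $g$ be a relator. By \eqref{eq:small}, $[g,x]\in Z$ for all $x\in M$. It follows that $x\mapsto[g,x]$ is a homomorphism $M\to\mathbb T$. By \eqref{eq:small} again, its image lies within distance $1$ of the identity, so the image is trivial. Thus all relators centralize $M$. By $(*)$, $M$ is central in $K$, a contradiction.

\smallskip
\emph{Case 2: $M/Z=T_1\times\dots\times T_k$, with each $T_i$ non-abelian simple.} Let $L_i$ be the commutator subgroup of the preimage of $T_i$. The groups $L_i$ are quasisimple, with $L_i/Z(L_i)\cong T_i$. They commute pairwise, and $K$ permutes them transitively.

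Their product is normal in $K$, so it is isotypic by Lemma \ref{lem:prim}. Its irreducible constituent is a tensor product of irreducible representations of the $L_i$. Consequently each $L_i$ is isotypic, and $\tau(xy)=\tau(x)\tau(y)$ for $x\in L_i$, $y\in L_j$, $i\ne j$.

Suppose that a relator $g$ does not normalize $L_i$. By Lemma \ref{lem:far}, choose $x\in L_i$ with $|\tau(x)|\le1/2$. Then
$$|\tau([g,x])|=|\tau(gxg^{-1})|\,|\tau(x^{-1})|\le1/4,$$
which contradicts \eqref{eq:small}. So the relators normalize every $L_i$. By $(*)$ and transitivity, $k=1$. Write $L=L_1$ and $T=T_1$.

Assume first that $T$ is not alternating of degree at least $12$. By Lemma \ref{lem:qs}(1) and \eqref{eq:small}, $[g,x]\in Z(L)$ for all relators $g$ and all $x\in L$. So the relators act trivially on $T$ by conjugation. By $(*)$, so does $K$. This is impossible, because $L\le K$ and $T$ is non-abelian.

Assume now that $T=A_m$ with $m\ge12$. Conjugation gives a homomorphism $K\to\Aut(A_m)=S_m$ whose image contains $A_m$, and hence is transitive. By Lemma \ref{lem:perm}, the image $\bar g$ of some relator $g$ moves more than $\alpha m$ points.

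Let $\bar y\in A_m$ be uniformly random, and let $a$ be a point moved by $\bar g$. The pair $(\bar ya,\bar y\bar ga)$ is uniformly distributed among ordered pairs of distinct points. So $\bar g\bar ya=\bar y\bar ga$ with probability at most $1/(m-1)$. By averaging, there is $\bar y$ for which $[\bar g,\bar y]$ moves at least $\alpha m/2$ points. Lift $\bar y$ to $y\in L$. Lemma \ref{lem:qs}(2) gives $\ell([g,y])\ge c(\alpha/2)$, again contradicting \eqref{eq:small}.
\end{proof}

Next we deal with the identity component, which is where superrigidity enters.

\begin{prop}\label{prop:Lie}
Let $\Gamma$ and $H$ be as in Proposition \ref{prop:gap}. There is $\delta'>0$ with the following property. Let $\rho:\mathbb F_S\to U(d)$ be irreducible and factor through $\Gamma$. If $\ell(\rho(r))<\delta'$ for all $r\in R$, then the image of $\rho$ is finite modulo scalars.
\end{prop}

\begin{proof}
Let $K$ be the closure of $\mathbb T\cdot\rho(\mathbb F_S)$, and let $K^0$ be its identity component. The dimension of $K$ is at most some $D$ that depends only on $\Gamma$. We require $\delta'^2\le2\alpha$. By Lemma \ref{lem:prim}, the center of $K^0$ is then $\mathbb T$. So $K^0=\mathbb T\cdot L$, where $L=[K^0,K^0]$ is connected, semisimple and isotypic. Suppose that $L\ne1$. We will bound $\max_r\ell(\rho(r))$ from below, independently of $\rho$.

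Let $\sigma:\widetilde L\to L$ be the universal cover, and let $\mathfrak l$ be the Lie algebra of $L$. Conjugation defines a homomorphism
$$a:\Gamma\to\Aut(\widetilde L)=\Aut(\mathfrak l).$$
It is nontrivial, since the closure of its image contains all inner automorphisms.

Only finitely many pairs $(\widetilde L,a)$ occur, up to isomorphism. Indeed, there are finitely many compact semisimple Lie algebras of dimension at most $D$. For each of them, property (T) gives $H^1(\Gamma,\mathfrak l)=0$ for every action of $\Gamma$ by automorphisms. By Weil's local rigidity theorem \cite{We}, every conjugacy class in the compact space $\Hom(\Gamma,\Aut(\mathfrak l))$ is open. So there are finitely many classes, and it suffices to find a lower bound for a fixed pair $(\widetilde L,a)$.

Since $H$ has no nontrivial linear quotient, $a(r)\ne1$ for some $r\in R$. The map $y\mapsto a(r)(y)\,y^{-1}$ is continuous and non-constant on the connected group $\widetilde L$, whose center is finite. So we can fix $y$ such that $x=a(r)(y)\,y^{-1}$ is not central. In the same way, we can fix a simple factor $L_1$ of $\widetilde L$ and $h\in L_1$ such that $x_1=[x,h]\in L_1$ is not central.

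Let $B\subset L_1$ consist of $1$ and the conjugates of $x_1^{\pm1}$. Proper normal subgroups of $L_1$ are central, so the compact sets $B^N$ exhaust $L_1$. By Baire's theorem one of them has interior, and by compactness $B^N=L_1$ for some $N$. This $N$ depends only on the choices made for $(\widetilde L,a)$.

The group $\sigma(L_1)$ is non-abelian. It is isotypic, because $L$ is isotypic and $L_1$ is a direct factor of $\widetilde L$. Also $\sigma(x)=[\rho(r),\sigma(y)]$. Lemma \ref{lem:far} and \eqref{eq:comm} now give
$$1\le N\ell(\sigma(x_1))\le2N\ell(\sigma(x))\le4N\ell(\rho(r)).$$
Take $\delta'\le1/(4N)$ for each of the finitely many pairs. Then $L=1$, so $K/\mathbb T$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite} and Proposition \ref{prop:gap}]
Decompose $\rho$ into irreducible summands. Each side of \eqref{eq:gap} is the average of the corresponding quantities for the summands, weighted by dimension. The hypothesis on $\rho$ passes to the summands. So we may assume that $\rho$ is irreducible.

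Suppose that $d\ge2$. Put $\eta=\delta$ in the setting of Theorem \ref{thm:finite}, and $\eta=\min\{\delta,\delta'\}$ in that of Proposition \ref{prop:gap}. By Propositions \ref{prop:finite} and \ref{prop:Lie}, some $r\in R$ has $\|\rho(r)-1\|_2\ge\ell(\rho(r))\ge\eta$. The left side of \eqref{eq:gap} is at most $4|S|$, so the inequality holds whenever $C\ge4|S|\eta^{-2}$.

Suppose that $d=1$. Abelian groups are sofic, so $H$ is perfect. Hence there are integers $n_{s,r}$ with $s\equiv\prod_rr^{n_{s,r}}$ modulo $[\mathbb F_S,\mathbb F_S]$ for each $s\in S$. Then
$$|\rho(s)-1|\le\sum_{r\in R}|n_{s,r}|\,|\rho(r)-1|.$$
By Cauchy-Schwarz, \eqref{eq:gap} holds whenever $C\ge\sum_{s,r}n_{s,r}^2$.
\end{proof}

\end{document}
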